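\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\pagestyle{plain}

\title{Invariant Hermitian Kernels\\ and Dixmier's Problem\\
for Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
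Dixmier asked whether a group must be amenable if all its uniformly
bounded representations are similar to unitary ones. The question is
equivalent to one about Jordan decompositions of invariant hermitian
kernels, and it was recently answered for discrete groups. We give a
positive answer for four classes of locally compact groups: inner
amenable groups, groups with a Gelfand pair, unimodular hyperbolic
groups, and Weyl-transitive groups of locally finite thick buildings.
Among second countable groups the answer is stable under extensions and
increasing open unions. We also show that multiples of the regular
representation cannot decide the general case, which remains open.
\end{abstract}

\maketitle

\section{Introduction}

A hermitian kernel $K$ is a difference of positive definite kernels
precisely when $-L\leq K\leq L$ for some positive definite $L$. If $K$ is
invariant under a group $G$, one would like both terms of the difference
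to be invariant. Constantinescu and Gheondea \cite{CG} identified this as
a similarity problem for the representation of $G$ on a Kre\u{\i}n space
attached to $K$. They solved it for uniformly bounded representations of
amenable groups, by means of the theorem of Day \cite{Day} and Dixmier
\cite{Dix}. Whether amenability is necessary is Dixmier's problem: if
every uniformly bounded representation of a locally compact group is
similar to a unitary one, is the group amenable?

The first non-unitarizable representations were found for
$\mathrm{SL}_2(\RR)$ in \cite{EM} and \cite{KS}. Others followed for
semisimple groups and for groups acting on trees; see \cite{PS} and
\cite{Pis}. Uniformly bounded boundary representations of hyperbolic
groups are studied in \cite{BS}. For discrete groups, the line of work
going through \cite{BF}, \cite{EpM} and \cite{MO} ended with a complete
positive solution by OpenAI \cite{OAI}. That solution uses the finite
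trace on the commutant of the regular representation, and a labelling of
the edges of a Cayley graph. Neither is available for a general locally
compact group. The locally compact problem is discussed in \cite{GM} and
recorded as open in \cite{KY}.

Our purpose is to solve the problem for inner amenable groups, for groups
with a Gelfand pair, for unimodular hyperbolic groups, and for
Weyl-transitive groups of buildings. The first class contains all discrete
groups, and the second contains all connected semisimple Lie groups with
finite center. In both cases the proof is independent of the earlier ones
and uses no classification. The last class contains the complete
Kac--Moody groups over finite fields. We do not settle the problem for
all locally compact groups.

Section~2 relates kernels to similarity and recalls a distance estimate
satisfied by unitarizable groups. The next three sections contradict this
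estimate in three different ways. In Section~3 we use a boundary of the
group to build a long chain of projections that each group element shifts
by at most about one step. This gives Theorem~\ref{inner}, on inner
amenable groups. In Section~4 we attach a hermitian form to every positive
superharmonic function, show that it hardly depends on the function, and
deduce Theorem~\ref{gelfand}, on Gelfand pairs. In Section~5 we adapt the
random weights of \cite{OAI} to double cosets. Combined with Section~4,
this settles hyperbolic groups (Theorem~\ref{hyperbolic}) and buildings
(Theorem~\ref{building}). Section~6 contains an example that marks the
limit of these methods. In Section~7 we treat extensions and collect the
consequences in Theorem~\ref{final}.

\section{Preliminaries}

Throughout, $G$ is a locally compact group, Hilbert spaces are complex,
and representations are strongly continuous. The group is
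{\it unitarizable} if each of its uniformly bounded Hilbert space
representations preserves an equivalent inner product. This property
passes to quotients. It also passes to an open subgroup $H$: a uniformly
bounded representation of $H$ on $\cH$ induces one of $G$ on
$\ell^2(G/H,\cH)$, whose restriction to $H$ contains the original one.
We write $\lambda$ and $\rho$ for the left and right regular unitary
representations on $L^2(G)$.

\subsection{Invariant Kernels and Kre\u{\i}n Spaces}

Let $G$ act on a set $X$ and let $K\colon X\times X\to\cL(\cH)$ be a
hermitian kernel. On the space $\cF_0(X,\cH)$ of finitely supported
functions consider the form
$$[f,f']_K=\sum_{x,y\in X}\langle K(x,y)f(y),f'(x)\rangle$$
and the translations $(\psi_gf)(x)=f(g^{-1}x)$. The kernel is
{\it invariant} if $K(gx,gy)=K(x,y)$. We call a positive definite kernel
$L$ {\it admissible} if, for the seminorm $[f,f]_L^{1/2}$, the maps
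$\psi_g$ are uniformly bounded and each orbit map $g\mapsto\psi_gf$ is
continuous. As in \cite{CG}, a representation on a Kre\u{\i}n space is
{\it fundamentally reducible} if it commutes with a fundamental symmetry.

\begin{proposition}\label{kernels}
For a locally compact group $G$ the following are equivalent:

{\rm (1)} $G$ is unitarizable.

{\rm (2)} Every uniformly bounded representation of $G$ by unitary
operators of a Kre\u{\i}n space is fundamentally reducible.

{\rm (3)} Every invariant hermitian kernel $K$ on a $G$-set, such that
$-L\leq K\leq L$ for some admissible $L$, is a difference of two invariant
positive definite kernels.
\end{proposition}

\begin{proof}
By \cite[Theorem~4.4]{CG}, a unitary representation on a Kre\u{\i}n space
is fundamentally reducible if and only if it is similar to a unitary
Hilbert space representation. Hence (1) implies (2).

(1)$\Rightarrow$(3). The translations act on the Hilbert space of $L$ as
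a uniformly bounded representation. A multiple of an equivalent invariant
inner product defines an invariant kernel $L'\geq L$, and
$K=\frac12(L'+K)-\frac12(L'-K)$.

For the converse implications, let $\pi$ be uniformly bounded on $\cH$.
Put $U(g)=\pi(g)\oplus\pi(g^{-1})^*$ on $\cK=\cH\oplus\cH$, and let $J$
exchange the two summands. Then $U(g)^*JU(g)=J$, and it suffices to
unitarize $U$. Under (2) this is immediate.

Under (3), take $X=G$, $K(x,y)=U(x)^*JU(y)$ and $L(x,y)=U(x)^*U(y)$.
Write $K=K_+-K_-$ with $K_\pm$ invariant and positive definite, and let
$L'=K_++K_-$. For $Rf=\sum_xU(x)f(x)$ and $\eta\in\cK$ we have
$$|\langle JRf,\eta\rangle|=|[f,\delta_e\eta]_K|
\leq [f,f]_{L'}^{1/2}\,\|L'(e,e)\|^{1/2}\|\eta\|.$$
So $R$ extends to a bounded map from the Hilbert space of $L'$ onto $\cK$,
and it intertwines the unitary translations with $U$. The quotient inner
product is invariant under $U$.
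\end{proof}

\subsection{A Distance Estimate}

For a unitary representation $\pi$ on $\cH$ and $T\in\cL(\cH)$ put
$$\delta(T)=\sup_{g\in G}\|\pi(g)T\pi(g)^{-1}-T\|.$$
The next fact is standard; compare \cite{MO} and \cite{OAI}.

\begin{lemma}\label{distance}
If $G$ is unitarizable, there is $c\geq1$ with the following property. For
all $\pi$ and $T$ as above there is $S\in\pi(G)'$ with
$\|T-S\|\leq c\,\delta(T)$, and $S$ can be taken selfadjoint if $T$ is.
\end{lemma}

\begin{proof}
Otherwise there are $\pi_k$ and $T_k$ with $\delta(T_k)\leq1$ and
$\dist(T_k,\pi_k(G)')\to\infty$. Let $\pi=\bigoplus\pi_k$ and
$D(g)=\bigoplus(T_k-\pi_k(g)T_k\pi_k(g)^{-1})$. Then
$$g\mapsto\left[\begin{array}{cc}\pi(g)&D(g)\pi(g)\\0&\pi(g)
\end{array}\right]$$
is a uniformly bounded representation. Since it is unitarizable, the first
summand has a closed invariant complement. This complement is the graph of
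a bounded operator $Z$, and invariance means $D(g)=Z-\pi(g)Z\pi(g)^{-1}$.
If $Z_k$ is the $k$-th diagonal block of $Z$, then $T_k-Z_k\in\pi_k(G)'$,
a contradiction. For the last assertion take the real part of $S$.
\end{proof}

From now on $c$ denotes this constant.

\section{Inner amenable groups}

The group $G$ is {\it inner amenable} if $L^\infty(G)$ has a mean invariant
under conjugation. This holds for discrete groups, for amenable groups, and
for groups with a compact neighborhood of $e$ invariant under conjugation.

Day's convexity argument and a square root turn such a mean into a net of
unit vectors $z_\alpha\in L^2(G)$ with
$\|\lambda(g)\rho(g)z_\alpha-z_\alpha\|\to0$ for each $g$. A cluster point
of their vector states on $\cM=\lambda(G)'$ is a state $\omega$ satisfying
\begin{equation}\label{state}
\omega(\rho(g)^*x\rho(g))=\omega(x),\quad x\in\cM,\ g\in G.
\end{equation}

\begin{theorem}\label{inner}
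An inner amenable locally compact group is unitarizable if and only if it
is amenable.
\end{theorem}

We use Furstenberg's characterization of amenability, see
\cite[Chapter~III]{Gl}. If $G$ is not amenable, there is a compact
$G$-space $B$, not a point, such that the orbit closure of every
probability measure on $B$ contains all Dirac measures. In particular $B$
is minimal. It has no isolated point, since otherwise it would be finite
and would carry an invariant probability measure.

\begin{lemma}\label{lists}
Let $\Omega\subset B$ be nonempty and open, and let $0<\epsilon<1$. There
are $g_1,\ldots,g_m\in G$ such that $\bigcap_ig_i^{-1}\Omega\neq\emptyset$
and
\begin{equation}\label{most}
\#\{i\mid g_i\eta\notin\Omega\}\leq\epsilon m\quad\text{for every }\eta\in B.
\end{equation}
\end{lemma}

\begin{proof}
Take a continuous $f\colon B\to[0,1]$ that equals $1$ outside $\Omega$ and
vanishes somewhere. For every positive measure $\nu$ we have
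$\inf_g\int f(g\eta)\,d\nu(\eta)=0$. By the Hahn--Banach theorem, $0$ lies
in the norm closed convex hull of the translates of $f$. Taking rational
weights, we get a list satisfying \eqref{most} with $\epsilon/2$. Now fix
$\eta_0\in B$, and replace each $g_i$ with $g_i\eta_0\notin\Omega$ by a
member of the list that does send $\eta_0$ into $\Omega$.
\end{proof}

The nested projections below are modelled on those of Glimm \cite{Gli}.
The point is that \eqref{most} makes them almost independent of the
boundary point used to define them.

\begin{proof}[Proof of Theorem~\ref{inner}]
Amenable groups are unitarizable by \cite{Day} and \cite{Dix}. Suppose
that $G$ is unitarizable and not amenable. Fix an integer $n>2+4c$ and put
$\epsilon=1/(4n^2)$ and $\cH=L^2(G)$.

{\it Step 1: a tree of open sets.} We define finite families
$\cW_0,\ldots,\cW_{n+1}$, each consisting of pairwise disjoint nonempty
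open subsets of $B$. Let $\cW_0=\{B\}$. Given $\cW_{j-1}$, choose for each
$\Omega\in\cW_{j-1}$ a list $(g_{\Omega,i})$ as in Lemma~\ref{lists}. By
repeating the lists we may give them a common length $m_j\geq2$. For each
$\theta\in\{-1,1\}^{m_j}$ choose a nonempty open set
$$W(\Omega,\theta)\subset\bigcap_ig_{\Omega,i}^{-1}\Omega .$$
As $B$ has no isolated point, all these sets can be taken pairwise
disjoint. They form $\cW_j$.

For $W=W(\Omega,\theta)\in\cW_j$ define isometries
$V_W\colon\cH\to\cH\otimes\CC^{m_j}$ and
$Y_W\colon\cH\to\cH\otimes\CC^{m_1}\otimes\cdots\otimes\CC^{m_j}$ by
$$V_Wz=m_j^{-1/2}\sum_i\theta_i\,\rho(g_{\Omega,i})z\otimes e_i,
\qquad Y_W=(Y_\Omega\otimes I)V_W,$$
starting from $Y_B=I$. They intertwine $\lambda$ with $\lambda\otimes I$.

{\it Step 2: the projections.} For $\xi\in B$ and an open $W\subset B$, let
$p_\xi(W)$ be multiplication by the indicator function of
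$\{y\in G\mid y^{-1}\xi\in W\}$. All these projections commute, and
$$\lambda(g)p_\xi(W)=p_{g\xi}(W)\lambda(g),\qquad
\rho(g)p_\xi(W)=p_\xi(gW)\rho(g).$$
Put
$$V_j(\xi)=\sum_{W\in\cW_j}V_Wp_\xi(W),\qquad
Y_j(\xi)=\sum_{W\in\cW_j}Y_Wp_\xi(W),$$
and $q_j(\xi)=\sum_{W\in\cW_j}p_\xi(W)$.

For fixed $i$, the sets $g_{\Omega,i}W(\Omega,\theta)\subset\Omega$ are
pairwise disjoint. Therefore the $i$-th component of $V_j(\xi)$ is
$m_j^{-1/2}$ times a partial isometry with initial projection $q_j(\xi)$
and final projection under $q_{j-1}(\xi)$. Moreover
$Y_j(\xi)=(Y_{j-1}(\xi)\otimes I)V_j(\xi)$. By induction, $Y_j(\xi)$ is a
partial isometry with initial projection $q_j(\xi)$, and each of its
components has norm at most $(m_1\cdots m_j)^{-1/2}$.

On $\cH\otimes\CC^{m_1}\otimes\cdots\otimes\CC^{m_n}$, with the
representation $\pi=\lambda\otimes I$, we obtain decreasing projections
and their sum,
$$E_j(\xi)=Y_j(\xi)Y_j(\xi)^*\otimes I,\qquad
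T(\xi)=\sum_{j=1}^nE_j(\xi).$$
Note that $\pi(g)T(\xi)\pi(g)^{-1}=T(g\xi)$.

{\it Step 3: changing the boundary point.} Let $\xi,\eta\in B$ and
$1\leq j<n$. The projection
$D=\sum_{\Omega\in\cW_j}p_\xi(\Omega)p_\eta(\Omega)$ satisfies
$Y_j(\xi)D=Y_j(\eta)D$. By the disjointness used in Step~2 and by
\eqref{most},
\begin{align*}
&\|((I-D)\otimes I)V_{j+1}(\xi)z\|^2\\
&\qquad=\sum_{\Omega,\theta}\int_{y^{-1}\xi\in W(\Omega,\theta)}
\frac{\#\{i\mid g_{\Omega,i}y^{-1}\eta\notin\Omega\}}{m_{j+1}}\,
|z(y)|^2\,dy\leq\epsilon\|z\|^2 .
\end{align*}
Thus $Y_{j+1}(\xi)$ is within $\sqrt\epsilon$ of
$(Y_j(\eta)D\otimes I)V_{j+1}(\xi)$, and so
$$\|(I-E_j(\eta))E_{j+1}(\xi)\|\leq\sqrt\epsilon .$$
For a unit vector $z$ this gives
$\|E_{j+1}(\xi)z\|\leq\|E_j(\eta)z\|+\sqrt\epsilon$. Hence
$E_{j+1}(\xi)\leq E_j(\eta)+2\sqrt\epsilon\,I$. Summing over $j$ and using
$E_1(\xi)\leq I$, we get $T(\xi)\leq T(\eta)+2I$.

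Fix $\xi$ and write $T=T(\xi)$. We have shown that $\delta(T)\leq2$. By
Lemma~\ref{distance} there is a selfadjoint matrix $S$ over $\cM$ with
$\|T-S\|\leq2c$.

{\it Step 4: two estimates of $S$.} Let $\tr$ denote normalized matrix
traces. The bound on the components of $Y_j(\xi)$ gives
$(\id\otimes\tr)(E_j(\xi))\leq(m_1\cdots m_j)^{-1}I\leq2^{-j}I$. Therefore
\begin{equation}\label{upper}
(\omega\otimes\tr)(S)\leq1+2c .
\end{equation}

For $\Omega\in\cW_j$, $0\leq j\leq n$, put
$X_\Omega=(Y_\Omega\otimes I)^*S(Y_\Omega\otimes I)$. This is a matrix over
$\cM$ of size $m_{j+1}\cdots m_n$. Let
$t(\Omega)=(\omega\otimes\tr)(X_\Omega)$.

Let first $W\in\cW_n$. The range of $Y_Wp_\xi(W)$ lies in that of
$E_n(\xi)$, and $T\geq nE_n(\xi)$. Hence $X_W\geq n\,p_\xi(W)-2cI$. By
\eqref{most},
$$\frac1{m_{n+1}}\sum_i\rho(g_{W,i})^*X_W\rho(g_{W,i})
\geq(n(1-\epsilon)-2c)I,$$
and \eqref{state} gives $t(W)\geq n-1-2c$.

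Now let $\Omega\in\cW_j$ with $j<n$, and write $X_\Omega=[X_{ik}]$ in blocks
with respect to $\CC^{m_{j+1}}$. Then
$$X_{W(\Omega,\theta)}=\frac1{m_{j+1}}\sum_{i,k}\theta_i\theta_k\,
(\rho(g_{\Omega,i})\otimes I)^*X_{ik}(\rho(g_{\Omega,k})\otimes I).$$
Averaging over $\theta$ removes the terms with $i\neq k$. By \eqref{state},
$t(\Omega)$ is therefore the average of the numbers $t(W(\Omega,\theta))$.
Descending to $j=0$ we find $(\omega\otimes\tr)(S)=t(B)\geq n-1-2c$. This
contradicts \eqref{upper} and the choice of $n$.
\end{proof}

\section{Gelfand pairs}

Let $K$ be a compact subgroup of $G$. Recall that $(G,K)$ is a
{\it Gelfand pair} if the convolution algebra $C_c(K\backslash G/K)$ is
commutative. In this case $G$ is unimodular.

\begin{theorem}\label{gelfand}
A locally compact group that has a Gelfand pair is unitarizable if and
only if it is amenable.
\end{theorem}

We begin with a construction valid for any unimodular group. A function on
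$G$ is called {\it symmetric} if it is invariant under inversion. Let
$\mu\in C_c(G)$ be a symmetric probability density, and let
$$(Pz)(x)=\int\mu(x^{-1}y)z(y)\,dy.$$
On $L^2(G)$ this is a selfadjoint operator commuting with $\lambda$. Assume
that $r=\|P\|<1$, take $r<s\leq1$, and put $A=sI-P$. A continuous function
$h>0$ is called {\it superharmonic} if $Ph\leq sh$. To such a function we
associate the hermitian form
$$\langle J_hz,z\rangle=\iint\mu(x^{-1}y)\,\log\frac{h(x)}{h(y)}\,
\operatorname{Im}\bigl(z(x)\overline{z(y)}\bigr)\,dx\,dy .$$
The next estimate comes from the ground state representation of $A$. It is
related to the Hardy inequalities produced from two positive
supersolutions in \cite{DFP}.

\begin{proposition}\label{current}
$J_h$ is a bounded selfadjoint operator on $L^2(G)$, and for any two
superharmonic functions $h$ and $h'$,
$$-2A\leq J_h-J_{h'}\leq2A .$$
\end{proposition}

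\begin{proof}
Fix $z\in L^2(G)$ and consider the finite symmetric measure
$$dm_z=\mu(x^{-1}y)|z(x)||z(y)|\,dx\,dy.$$
The functions
$$a=\log\frac{|z(x)|}{|z(y)|},\qquad b=\log\frac{h(x)}{h(y)},\qquad
\vartheta=\arg\bigl(z(x)\overline{z(y)}\bigr)$$
are defined $m_z$-almost everywhere. By symmetry,
$$\int\cosh(a-b)\,dm_z=\int e^{a-b}\,dm_z
\leq\int|z|^2\,\frac{Ph}{h}\,dx\leq s\|z\|^2,$$
and likewise $\int\cosh a\,dm_z\leq\|z\|^2$. Since $|u|\leq\cosh u$, it
follows that $\int|b|\,dm_z\leq2\|z\|^2$. This proves that $J_h$ is bounded.

We also have $\langle Pz,z\rangle=\int\cos\vartheta\,dm_z$ and
$$|(a-b)\sin\vartheta|\leq\tfrac12(a-b)^2+\tfrac12\sin^2\vartheta
\leq\cosh(a-b)-\cos\vartheta .$$
As $\langle J_hz,z\rangle=\int b\sin\vartheta\,dm_z$, we obtain
$$\Bigl|\langle J_hz,z\rangle-\int a\sin\vartheta\,dm_z\Bigr|
\leq\langle Az,z\rangle .$$
The integral on the left does not depend on $h$.
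\end{proof}

\begin{lemma}\label{small}
Let $(G,K)$ be a Gelfand pair with $G$ unitarizable, and let $h$ be
superharmonic. For every symmetric bi-$K$-invariant $z\in L^2(G)$,
$$|\langle J_hz,z\rangle|\leq2c\,\langle Az,z\rangle .$$
\end{lemma}

\begin{proof}
Conjugation by $\lambda(g)$ sends $J_h$ to the operator associated to a
left translate of $h$, which is again superharmonic. By
Proposition~\ref{current}, $\delta(A^{-1/2}J_hA^{-1/2})\leq2$.
Lemma~\ref{distance} then gives a selfadjoint $S\in\lambda(G)'$ with
\begin{equation}\label{near}
-2cA\leq J_h-S\leq2cA .
\end{equation}

Let $u,v\in C_c(K\backslash G/K)$ be real and symmetric. Since $S$ commutes
with left convolutions,
$$v*Su=S(v*u)=S(u*v)=u*Sv.$$
The two outer functions are continuous. Their values at $e$ are
$\langle Su,v\rangle$ and $\langle Sv,u\rangle$, so these numbers agree. It
follows that $\langle Sz,z\rangle=\langle S\bar z,\bar z\rangle$ for
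$z=u+iv$, and by density for every $z$ as in the statement.

Replacing $z$ by $\bar z$ preserves $\langle Az,z\rangle$ and changes the
sign of $\langle J_hz,z\rangle$. It remains to apply \eqref{near} to $z$
and $\bar z$ and subtract.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gelfand}]
Suppose that $G$ is unitarizable and not amenable. Some compactly generated
open subgroup containing $K$ is not amenable, so we may assume that $G$ is
compactly generated. Let $\nu\in C_c(K\backslash G/K)$ be a symmetric
probability density that is positive on a generating set containing $e$,
and let $\mu=\nu*\nu$. Then $P\geq0$, and $r<1$ by Kesten's criterion for
locally compact groups \cite{BC}. The set $U=\{\mu>0\}$ is a relatively
compact symmetric neighborhood of $e$ that generates $G$.

For $r<s\leq1$ and $k\geq0$ put
$$h_k=P^kA^{-1}\mu=\sum_{j\geq0}s^{-j-1}\mu^{*(j+k+1)} .$$
The series converges in $L^2(G)$. It also converges uniformly, because
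$\|\mu^{*j}\|_\infty\leq r^{j-2}\|\mu\|_2^2$ for $j\geq2$. Thus $h_k$ is
continuous, strictly positive, symmetric, bi-$K$-invariant and
superharmonic.

The point $r$ belongs to the support of the spectral measure of $P$ at the
vector $\mu$. Indeed, a spectral projection of $P$ that annihilates $\mu$
annihilates all its left translates, and hence the range of $P$.
Consequently,
\begin{equation}\label{top}
\lim_{k\to\infty}\frac{\langle Ah_k,h_k\rangle}{\|h_k\|^2}=s-r .
\end{equation}

We next need a Harnack inequality. The compact set $\overline U{}^2$ lies
in $U^4=\{\mu^{*4}>0\}$. So there is $M\geq1$, depending only on $\mu$,
such that $\mu(y^{-1}w)\leq e^M\mu^{*4}(x^{-1}w)$ for all $w$ whenever
$x^{-1}y\in U$. For such $x,y$ and $k\geq1$,
\begin{equation}\label{harnack}
h_k(y)=Ph_{k-1}(y)\leq e^MP^4h_{k-1}(x)=e^MP^3h_k(x)\leq e^Mh_k(x).
\end{equation}

Let $h=h_k/\|h_k\|$ with $k\geq1$, and use the notation $b$ and $m_h$ from
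the proof of Proposition~\ref{current}. By \eqref{harnack}, $|b|\leq M$
almost everywhere for $m_h$. The total mass of $m_h$ is
$\langle Ph,h\rangle\leq r$, whereas $\int\cosh b\,dm_h=1$. Since
$\cosh b-1\leq e^Mb^2$, we get
$$\sigma:=\int b^2\,dm_h\geq(1-r)e^{-M}.$$

Put $t=\min\{1/M,\,1/(4c)\}$ and $z=h^{1+it}$. This function is symmetric
and bi-$K$-invariant, and
\begin{align*}
\langle J_hz,z\rangle&=\int b\sin(tb)\,dm_h\geq\tfrac12t\sigma,\\
\langle Az,z\rangle&=\langle Ah,h\rangle+\int(1-\cos tb)\,dm_h
\leq\langle Ah,h\rangle+\tfrac12t^2\sigma .
\end{align*}
Lemma~\ref{small} gives
$\frac12t\sigma\leq2c\langle Ah,h\rangle+ct^2\sigma$, and therefore
$$t(1-r)e^{-M}\leq8c\,\langle Ah,h\rangle .$$
The left side is positive and independent of $k$ and $s$. By \eqref{top},
the right side tends to $0$ if we let $k\to\infty$ and then $s\to r$. This
is a contradiction.
\end{proof}

\section{Hyperbolic groups and buildings}

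Let $G$ be unimodular, let $K$ be a compact open subgroup, and let $V=G/K$
with base point $o$. The $G$-orbits in $V\times V$ correspond to the double
cosets of $K$. Unimodularity gives the mass transport identity
$$\sum_yF(o,y)=\sum_xF(x,o)$$
for every invariant $F\geq0$ on $V\times V$. For an invariant kernel $f$,
with scalar or matrix values, we write $\|f\|$ for its operator norm and
$\|f\|_2$ for the Hilbert--Schmidt norm of its row at $o$. By mass
transport, this is also the Hilbert--Schmidt norm of its column at $o$.

The next theorem shows that a unitarizable group has few double cosets,
unless these two norms are far apart. Its proof follows the scheme of
\cite{OAI}, with whole double cosets as labels. A Schur test replaces the
matching argument used there. We borrow the following statement from
\cite[Section~4]{OAI}: for integers $n\geq2$ and $q\geq1$, and
$k=\lceil2q\log2n\rceil$, there are rank one orthogonal projections
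$Q_1,\ldots,Q_n$ on $\CC^k$ such that
\begin{equation}\label{rip}
\Bigl\|\sum_{i\in\Lambda}Q_i\Bigr\|\leq100\quad\text{whenever }
\#\Lambda\leq2q .
\end{equation}

\begin{theorem}\label{count}
If $G$ is unitarizable, there is a constant $C$ with the following
property. Let $O_1,\ldots,O_n$ be distinct orbits in $V\times V$, and let
$L\geq1$ be such that $\|f\|\leq L\|f\|_2$ for every scalar invariant
kernel $f$ supported on their union. Then $n\leq CL^{13}$.
\end{theorem}

\begin{proof}
Assume $n\geq2$, and let $w_i$ be the indicator function of $O_i$,
normalized by $\|w_i\|_2=1$. The operator $P=\sum_i(w_i+w_i^*)$ has norm at
most $2L\sqrt n$. Applying $(4L\sqrt n\,I-P)^{-1}$ to a strictly positive
vector, we obtain $h>0$ with $Ph\leq4L\sqrt n\,h$.

Put $\epsilon=n^{-1/4}$ and $q=\lceil4Ln^{3/4}\rceil$. For each $x\in V$
the set
$$\Lambda(x)=\{i\mid((w_i+w_i^*)h)(x)>\epsilon h(x)\}$$
has at most $q$ elements. Let $p_i$ be the coordinate projection onto
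$\{x\mid i\in\Lambda(x)\}$. The Schur test with the function $h$ gives
\begin{equation}\label{schur}
\|(I-p_i)w_i(I-p_i)\|\leq\epsilon .
\end{equation}
With $k$ and $Q_i$ as in \eqref{rip}, define on $\ell^2(V)\otimes\CC^k$
$$W=\sum_iw_i\otimes Q_i,\qquad T=\sum_ip_iw_i\otimes Q_i .$$

We estimate $\delta(T)$. Let $p_i'$ be the translates of the $p_i$ by one
element of $G$. Put $r_i=p_i\vee p_i'$ and $X_i=(p_i-p_i')w_i$, so that
$X_i=r_iX_i$ and $\|X_i\|\leq L$. By \eqref{rip},
$\|\sum r_i\otimes Q_i\|\leq100$. Factoring through the row operator
$(r_i\otimes Q_i)_i$, we get
$$\Bigl\|\sum_iX_ir_i\otimes Q_i\Bigr\|\leq100L .$$
Since $p_i-p_i'=(I-p_i')-(I-p_i)$, inequality \eqref{schur} and its
translate give $\|X_i(I-r_i)\|\leq2\epsilon$. The same factorization yields
$$\Bigl\|\sum_iX_i(I-r_i)\otimes Q_i\Bigr\|
\leq2\epsilon\Bigl\|\sum_iQ_i\Bigr\|
\leq200\,\epsilon\Bigl(\frac n{2q}+1\Bigr)\leq225 .$$
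Thus $\delta(T)\leq325L$, and there is an invariant $S$ with
$\|T-S\|\leq325cL$.

The supports of the $w_i$ are disjoint. So $\|W\|_2^2=n$, and the row of
$T$ at $o$ has squared Hilbert--Schmidt norm $\#\Lambda(o)\leq k$. By
\eqref{schur}, the column of $W-T$ at $o$ has squared Hilbert--Schmidt norm
at most $q+n\epsilon^2\leq2k$. A row or column of $T-S$ has
Hilbert--Schmidt norm at most $\sqrt k\,\|T-S\|$. Computing $\|S\|_2$ on a
row and $\|W-S\|_2$ on a column, we find
$$\sqrt n\leq\|S\|_2+\|W-S\|_2\leq\sqrt k\,(3+650cL).$$
Since $k=O(Ln^{3/4}\log2n)$, this gives $n^{1/4}=O(L^3\log2n)$, and the
assertion follows.
\end{proof}

For hyperbolic graphs the constant $L$ is controlled by the centroid
argument for rapid decay, as in \cite{CR}.

\begin{lemma}\label{decay}
Suppose that $V$ is the vertex set of a $G$-invariant, connected, locally
finite hyperbolic graph. There is $C$ such that
$\|f\|\leq C(1+R)^{3/2}\|f\|_2$ for every scalar invariant kernel $f$
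supported on the pairs at distance at most $R$.
\end{lemma}

\begin{proof}
We may assume $f\geq0$. It suffices to bound $\langle fu,v\rangle$ for
$u,v\geq0$. Replacing $u$ and $v$ by their quadratic means over $K$
preserves their norms and, by the Cauchy--Schwarz inequality, does not
decrease $\langle fu,v\rangle$. So we may regard $u$ and $v$ as the rows at
$o$ of invariant kernels, denoted by the same letters.

Let $[x,y]=\{w\mid d(x,w)+d(w,y)\leq d(x,y)+\kappa\}$. By hyperbolicity,
$\kappa$ can be fixed so that $Z(x,y,z)=[x,y]\cap[y,z]\cap[z,x]$ is never
empty. Moreover, $[x,y]$ has at most $C(1+R)$ points within $R+\kappa$ of
$x$. Mass transport gives
\begin{align*}
\langle fu,v\rangle
&\leq\sum_{x,y}\#Z(x,y,o)\,v(o,x)f(x,y)u(o,y)\\
&=\sum_{x,y,z:\ o\in Z(x,y,z)}v(z,x)f(x,y)u(z,y).
\end{align*}
In a nonzero term of the last sum, $x$ and $y$ are within $R+\kappa$ of
$o$. So the sum is at most the product of the Hilbert--Schmidt norms of
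three truncated kernels. The first is $v(z,x)$, restricted to the pairs
with $o\in[z,x]$ and $d(x,o)\leq R+\kappa$. By mass transport its squared
norm is at most $C(1+R)\|v\|_2^2$. The other two are estimated in the same
way.
\end{proof}

A locally compact group is {\it hyperbolic} if it is Gromov hyperbolic for
the word metric of a compact generating set. We use the following facts
from \cite{CCMT} about a non-amenable hyperbolic group $G$.
\begin{itemize}
\item It acts minimally on its boundary, with amenable stabilizers, and it
has arbitrarily many loxodromic elements with disjoint pairs of fixed
points.
\item Modulo a compact normal subgroup, it is either totally disconnected
or an open subgroup of the isometry group of a rank one symmetric space.
\item If it is totally disconnected and has a cocompact amenable closed
subgroup, then it acts properly on a locally finite tree, $2$-transitively
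on the ends.
\end{itemize}

\begin{theorem}\label{hyperbolic}
A unimodular hyperbolic locally compact group is unitarizable if and only
if it is amenable.
\end{theorem}

\begin{proof}
Suppose that $G$ is unitarizable and not amenable. Symmetric spaces give
Gelfand pairs, so by Theorem~\ref{gelfand} we may assume that $G$ is
totally disconnected. Then $V=G/K$ carries a graph as in
Lemma~\ref{decay}. Write $|g|=d(o,go)$, and let $a(n)$ be the number of
double cosets of length $n$. By Theorem~\ref{count} and Lemma~\ref{decay},
$a(n)$ is polynomially bounded. We claim that it is bounded.

There are a finite set $F\subset G$ and a constant $\beta$ such that, for
all $x,y\in G$, some $f\in F$ satisfies
$$\bigl|\,|xfy|-|x|-|y|\,\bigr|\leq\beta.$$
Indeed, let $F$ consist of high powers of three loxodromic elements with
disjoint pairs of fixed points. At most one $f\in F$ has a large Gromov
product $(x^{-1}o\,|\,fo)_o$, at most one has a large product
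$(f^{-1}o\,|\,yo)_o$, and any remaining one will do.

Let $x,y$ range over representatives of the double cosets of length $n$,
and put $z=xfy$ with $f$ as above. Suppose that another pair gives
$z'=x'f'y'=kzk'$ with $k,k'\in K$. Then $kxo$ and $x'o$ both lie at distance
$n$ from $o$ and at bounded distance from a geodesic joining $o$ to $z'o$.
Hence $x'=kxb$, with $b$ in a compact set independent of $n$, and
$y'=f'^{-1}b^{-1}fyk'$. This leaves a bounded number of possibilities for
$Kx'K$ and $Ky'K$. So there is a constant $C_1$ such that, for every $n$,
$$a(n')\geq a(n)^2/C_1\quad\text{for some }n'\leq2n+\beta .$$
If $a(n_0)\geq2C_1$, iteration gives $n_j\leq2^j(n_0+\beta)$ with
$a(n_j)\geq2^{2^j}C_1$. This contradicts the polynomial bound and proves
the claim.

Suppose that two geodesic rays from $o$ have their $n$-th points in the
same $K$-orbit for infinitely many $n$. By compactness of $K$, their
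endpoints lie in the same $K$-orbit. The claim therefore shows that $K$ has
finitely many orbits on the boundary. These orbits are closed, hence open,
and minimality implies that $G$ is transitive on the boundary.

A point stabilizer is then amenable and cocompact. So $G$ acts properly on
a locally finite tree, $2$-transitively on the ends. By
\cite[Lemma~3.1.1]{BM}, the stabilizer $K_0$ of a vertex is transitive on
the spheres around that vertex. Thus $g^{-1}\in K_0gK_0$ for all $g$, and
$(G,K_0)$ is a Gelfand pair. This contradicts Theorem~\ref{gelfand}.
\end{proof}

A type-preserving action on a building is {\it Weyl-transitive} if it is
transitive on the pairs of chambers at each given Weyl distance. We refer
to \cite{Dav} for Coxeter groups and buildings.

\begin{theorem}\label{building}
Let $G$ act continuously, properly and Weyl-transitively on a locally
finite thick building of finite rank. If $G$ is not compact, then it is not
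unitarizable.
\end{theorem}

\begin{proof}
The Weyl group is infinite. Choose a minimal infinite standard parabolic
subgroup $W$ of it. The stabilizer of a residue of type $W$ is open, and it
is Weyl-transitive on that residue. We replace $G$ by this stabilizer and
the building by the residue. Now $G$ is generated by the compact
stabilizers of panels, so it is unimodular. By Lann\'er's theorem
\cite[Section~6.9]{Dav}, $W$ is either an irreducible affine group or a
cocompact reflection group of a real hyperbolic space of dimension at least
two.

In the second case the chamber graph is hyperbolic. The double cosets of a
chamber stabilizer are indexed by $W$, which has exponential growth.
Theorem~\ref{count} and Lemma~\ref{decay} show that $G$ is not
unitarizable.

In the first case, the Hecke algebra of the stabilizer of a suitable
special vertex consists of vertex averaging operators, and these commute
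\cite{Par}. So $G$ has a Gelfand pair, and it remains to see that $G$ is
not amenable. By \cite{AB}, an amenable isometry group of a proper
$\mathrm{CAT}(0)$ space preserves a flat or fixes a point at infinity. An
invariant flat is impossible, since the action is cocompact and a thick
building of infinite type has exponential growth. If $G$ fixed a point at
infinity, then, being generated by compact subgroups, it would preserve a
Busemann function. This also contradicts cocompactness.
\end{proof}

\section{An example: the affine group of the plane}

In Sections~3--5 the estimate of Lemma~\ref{distance} was contradicted
inside a multiple of a regular representation. For some groups that are not
unitarizable, the estimate does hold in every such multiple.

\begin{example}\label{affine}{\em
Let $G=\RR^2\rtimes\mathrm{SL}_2(\RR)$. It is not unitarizable, because
$\mathrm{SL}_2(\RR)$ is a quotient. Nevertheless, for every multiple $\pi$
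of $\lambda$ on a separable space and every $T$,
$$\dist(T,\pi(G)')\leq4\,\delta(T).$$

Averaging $T$ over $\RR^2$ gives $T_1\in\pi(\RR^2)'$ with
$\|T-T_1\|\leq\delta(T)$, and hence $\delta(T_1)\leq3\delta(T)$. The
nontrivial characters of $\RR^2$ form a single orbit $G/Q$, with $Q$
solvable. By Mackey's imprimitivity theorem, $\pi$ is induced from a
unitary representation $\sigma$ of $Q$, and $\pi(\RR^2)''=L^\infty(G/Q)$.
Thus $T_1$ is given by an essentially bounded operator function $F$ on $G$
with $F(gq)=\sigma(q)^{-1}F(g)\sigma(q)$. For almost all pairs $(g,g')$ we
have $\|F(g)-F(g')\|\leq3\delta(T)$.

Consider the weak$^*$ closure of the set of integrals of $F$ against
probability densities. It is compact, convex, and invariant under
conjugation by $\sigma(Q)$. As $Q$ is amenable, it contains a fixed point
$F_0$. The constant function $F_0$ defines an element of $\pi(G)'$ within
$3\delta(T)$ of $T_1$.
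}\qed\end{example}

\section{Jordan decompositions}

To combine the preceding results we need one more permanence property.

\begin{lemma}\label{normal}
A closed normal subgroup $N$ of a second countable unitarizable group $G$
is unitarizable.
\end{lemma}

\begin{proof}
Choose a Borel section $\gamma\colon G/N\to G$ with $\gamma(x)\to e$ as $x$
tends to the identity. A uniformly bounded representation $\pi$ of $N$ on
$\cH$ induces the uniformly bounded representation
$$(\Pi(g)f)(x)=\pi\bigl(\gamma(x)^{-1}g\,\gamma(g^{-1}x)\bigr)f(g^{-1}x)$$
of $G$ on $L^2(G/N,\cH)$. For $n\in N$ this reads
$(\Pi(n)f)(x)=\pi(\gamma(x)^{-1}n\gamma(x))f(x)$.

Let $U_k$ be compact neighborhoods shrinking to the identity of $G/N$. The
isometries $j_kv=|U_k|^{-1/2}1_{U_k}v$ satisfy
$\|\Pi(n)j_kv-j_k\pi(n)v\|\to0$. If $(\cdot,\cdot)$ is an equivalent
$\Pi$-invariant inner product, then the limit of $(j_kv,j_kv')$ along a free
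ultrafilter is an equivalent $\pi$-invariant inner product on $\cH$.
\end{proof}

Call a locally compact group {\it basic} if it is inner amenable, or has a
Gelfand pair, or is unimodular and hyperbolic, or acts on a building as in
Theorem~\ref{building}. Let $\cD$ be the smallest class of second countable
locally compact groups that contains the second countable basic groups and
is closed under extensions and countable increasing unions of open
subgroups.

\begin{theorem}\label{final}
Let $G$ be a basic group or a member of $\cD$. Then the following are
equivalent:

{\rm (1)} $G$ is amenable.

{\rm (2)} $G$ is unitarizable.

{\rm (3)} Every uniformly bounded representation of $G$ by unitary
operators of a Kre\u{\i}n space is fundamentally reducible.

{\rm (4)} Every invariant hermitian kernel $K$ on a $G$-set, such that
$-L\leq K\leq L$ for some admissible $L$, is a difference of two invariant
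positive definite kernels.
\end{theorem}

\begin{proof}
By Proposition~\ref{kernels} and the Day--Dixmier theorem, only
(2)$\Rightarrow$(1) needs proof. For basic groups it is contained in
Theorems~\ref{inner}, \ref{gelfand}, \ref{hyperbolic} and \ref{building}.
Unitarizability passes to quotients, to open subgroups and, by
Lemma~\ref{normal}, to closed normal subgroups. Amenability is preserved by
extensions and increasing unions. So the implication holds throughout
$\cD$.
\end{proof}

\begin{remark}{\em
$(1)$ The class $\cD$ contains all second countable connected groups. Such
a group is an extension of an amenable group by a semisimple Lie group with
trivial center, and the latter has a Gelfand pair. Hence $\cD$ contains all
second countable Lie groups. By definition it contains the elementary
totally disconnected groups of Wesolek \cite{We}.

By \cite{CS}, a second countable totally disconnected group with an open
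subgroup that is linear over a local field is obtained by finitely many
extensions from elementary groups and simple algebraic groups over local
fields. The latter act Weyl-transitively on their Bruhat--Tits buildings.
So these groups, and in particular the second countable $p$-adic Lie
groups, also belong to $\cD$.

$(2)$ For second countable groups, Lemma~\ref{normal} and the connected
case reduce Dixmier's problem to totally disconnected groups. There it
remains open. Example~\ref{affine} shows that a general solution cannot
rest on the distance estimate for multiples of the regular representation
alone.
}\end{remark}

\end{document}
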